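# Cancellation in the noncommutative inverse Kostka matrix: a sharp threshold, and Campbell's ribbon problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen and Mason expand the immaculate function $\mathfrak S_\mu$ in the complete homogeneous basis as a signed sum over tunnel hook coverings. We refine their formula and give a companion formula in the ribbon basis, both for all straight and skew shapes. Both formulas are cancellation-free whenever $\mu_{i+1}\le\mu_i+1$ for all $i$. The constant $1$ is sharp: for compositions with $\mu_{i+1}\le\mu_i+2$ the coefficients are GapP-complete, so no cancellation-free rule exists in either basis unless the polynomial hierarchy collapses. The same obstruction holds for the classical inverse Kostka matrix. Finally, we classify the compositions that satisfy Campbell's ribbon formula, solving a problem left open by Campbell and by Allen and Mason.

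## 1. Introduction

Let $\mathrm{NSym}=\mathbb Z\langle H_1,H_2,\dots\rangle$, with $H_0=1$ and $H_a=0$ for $a<0$. Compositions have positive parts, and $H_\gamma=H_{\gamma_1}H_{\gamma_2}\cdots$. The ribbon basis is defined by $H_\gamma=\sum_\beta R_\beta$, summed over all coarsenings $\beta$ of $\gamma$ [GKLLRT]. We write $[k]=\{1,\dots,k\}$ and $c^+=\max(c,0)$. All intervals are intervals of integers.

For $\mu\in\mathbb Z^k$ and a partition $\nu$ with at most $k$ parts, put

$$\mathfrak S_{\mu/\nu}=\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,H_{\Delta_1}\cdots H_{\Delta_k},\qquad \Delta_i=(\mu_i-i)-(\nu_{\sigma_i}-\sigma_i).\tag{1}$$

For $\nu=0$ this is the immaculate function $\mathfrak S_\mu$ of [BBSSZ]. The skew version is from [AM].

### 1.1. Previous results

**The $H$-expansion.** The main theorem of Allen and Mason [AM] writes $\mathfrak S_{\mu/\nu}$ as a signed sum over tunnel hook coverings. It is a noncommutative analogue of the Eğecioğlu–Remmel rule [ER]. The coverings correspond to the $k!$ terms of (1), with the same signs, and the hook starting in row $i$ has value $\Delta_i$. Thus the formula retains all the cancellation in (1).

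Loehr and Niese [LN] give formulas using tournaments and, for partition shapes, special rim hooks. Allen, Celano and Mason [ACM] reprove the tunnel hook formula for compositions by involutions. Mason and Xie [MX] give conditions under which some term of a skew expansion survives cancellation.

**The ribbon expansion.** For a composition $\alpha$ with $k$ parts, *Campbell's formula* is the assertion

$$\mathfrak S_\alpha=\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,R_{(\alpha_1-1+\sigma_1,\dots,\alpha_k-k+\sigma_k)},\tag{2}$$

where terms with a nonpositive part are omitted. It is false in general. Campbell [C] proved it for rectangles and certain pairs of rectangles. Allen and Mason proved it when, for some $J\in[k]$,

$$\alpha_i\ge i\quad(i\le J),\qquad \alpha_i=J\quad(i>J).\tag{3}$$

Both papers leave the classification open. Daugherty [Da] gives a signed ribbon formula for all compositions, and records the existence of a cancellation-free one as an open question.

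**Complexity.** The classical inverse Kostka numbers lie in GapP, the class of differences of two #P functions (see [PR]). Ikenmeyer, Pak and Panova [IPP] showed that absolute values of symmetric group characters are not in #P unless the polynomial hierarchy collapses. We use their framework. I know of no earlier result of this kind for inverse Kostka matrices.

### 1.2. Reduced coverings and ribbon coverings

The *level* of row $i$ is $c_i=i-\mu_i+\nu_1$. The *targets* are the $k$ distinct positive integers $j-\nu_j+\nu_1$, $j\in[k]$. For $\nu=0$ we have $c_i=i-\mu_i$, and the targets are $1,\dots,k$.

We identify the covering indexed by $\sigma$ with the list of targets $p=(p_1,\dots,p_k)$, where $p_i=\sigma_i-\nu_{\sigma_i}+\nu_1$. Then

$$\Delta_i=p_i-c_i,\qquad \operatorname{sgn}(p)=(-1)^{\operatorname{inv}(p)}.$$

Only this description is used below. Let $\operatorname{flat}\Delta$ be $\Delta$ with its zeros deleted.

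A *run* is a maximal interval of rows of equal level. A row is *soft* if it is the first row of a run of odd length and positive level. Put

$$b_i=\begin{cases}c_i&\text{if row } i\text{ is soft},\\ c_i^++1&\text{otherwise.}\end{cases}$$

A covering is **reduced** if $p_i\ge b_i$ for all $i$. Equivalently, every tunnel hook has positive value, except that a hook starting in a soft row may have value $0$.

Now divide $[k]$ into consecutive nonempty intervals $B_1<\dots<B_\ell$, called *blocks*. The first rows of $B_2,\dots,B_\ell$ are *heads*. Put $I_i=[c_i^++1,p_i]$ if $i$ is a head, and $I_i=[b_i,p_i]$ otherwise. The pair $(p,B)$ is a **ribbon covering** if:

- all the intervals $I_i$ are nonempty;
- within each block they are pairwise disjoint;
- every block sum $\sum_{i\in B_j}\Delta_i$ is positive.

Its *content* $\operatorname{con}(p,B)$ is the list of block sums.

### 1.3. New results

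**Theorem 1.** Let $\mu\in\mathbb Z^k$, and let $\nu$ be a partition with at most $k$ parts.

(a) $\displaystyle \mathfrak S_{\mu/\nu}=\sum_{p\text{ reduced}}\operatorname{sgn}(p)\,H_{\operatorname{flat}\Delta}$.

(b) If $|\mu|>|\nu|$, then $\displaystyle \mathfrak S_{\mu/\nu}=\sum_{(p,B)\text{ ribbon covering}}\operatorname{sgn}(p)\,R_{\operatorname{con}(p,B)}$.

(c) Suppose $c_1^+\le\dots\le c_k^+$. This holds, for every $\nu$, if $\mu_{i+1}\le\mu_i+1$ for all $i$. Then in each of (a) and (b), no two terms have the same index. Hence all coefficients lie in $\{0,\pm1\}$. Each can be computed greedily in polynomial time.

Part (a) is a subsum of the Allen–Mason formula. For example, all six coverings of $(1,1,2)$ give nonzero terms in their formula, but only two are reduced. Theorem 1 gives

$$\mathfrak S_{112}=H_{112}-H_{121}=R_{112}+R_{22}-R_{121}-R_{31}.$$

I claim no novelty for the $H$-expansion of straight partition shapes, for which see [LN].

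The next theorem shows that the bound in (c) cannot be raised, even with a different rule. Here $s_\lambda$ and $h_\rho$ are the classical Schur and complete symmetric functions, so $[h_\rho]s_\lambda$ is an entry of the classical inverse Kostka matrix.

**Theorem 2.** For every $f\in\mathrm{GapP}$ there is a polynomial-time algorithm that, on input $\xi$, outputs in unary compositions $\alpha,\beta$ and partitions $\lambda,\rho$ such that $\alpha_{i+1}\le\alpha_i+2$ for all $i$ and

$$[H_\beta]\mathfrak S_\alpha=[R_\beta]\mathfrak S_\alpha=[h_\rho]s_\lambda=f(\xi).$$

A *cancellation-free rule* expresses each coefficient as a signed count of objects of polynomial size, recognizable in polynomial time, such that all objects contributing to one coefficient have the same sign.

**Corollary.** Fix an integer $d\ge0$, and assume that the polynomial hierarchy does not collapse to its second level. In either basis $H$ or $R$, the functions $\mathfrak S_\alpha$ indexed by compositions with $\alpha_{i+1}\le\alpha_i+d$ for all $i$ have a cancellation-free rule if and only if $d\le1$. The classical inverse Kostka matrix has no cancellation-free rule.

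*Proof.* Theorem 1 gives the rule for $d\le1$, unconditionally. In the other cases, Theorem 2 shows that deciding whether a coefficient vanishes is $\mathrm{C_=P}$-hard under many-one reductions. A cancellation-free rule would put the absolute value of the coefficient in #P, and hence put vanishing in coNP. Then $\mathrm{C_=P}=\mathrm{coNP}$, which implies $\mathrm{PH}=\Sigma_2^p$ [IPP, §3.1]. ∎

A *path* is a sequence of nonnegative integers $0=y_0,y_1,\dots,y_k$ in which each step is up ($+1$), down ($-1$), or flat at height $0$.

**Theorem 3.** For a composition $\alpha$ with $k$ parts, the following are equivalent.

1. Campbell's formula (2) holds.
2. No ribbon with $k-1$ parts occurs in $\mathfrak S_\alpha$.
3. There is a path whose last step is not down and which satisfies $\max(y_{i-1},y_i)=(i-\alpha_i)^+$ for all $i\in[k]$.

Such a path starts with a flat step, and every path starting with a flat step arises from a composition. Condition (3) corresponds exactly to the $k$ such paths with no down step. Theorem 3 allows more than $2^{k-2}$ paths for $k\ge2$. The isolated example $(1,1,2,3)$ in [AM] is the path flat, up, down, up.

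## 2. Proof of Theorem 1

**(a)** Discard the coverings with some $\Delta_i<0$, since they contribute zero. Rows of nonpositive level always have $\Delta_i>0$. In each run of positive level, the rows that are not soft form an interval of even length. Split this interval into consecutive pairs.

A remaining covering fails to be reduced exactly when one of these pairs $\{i,i+1\}$ contains a row of value $0$. Interchange $p_i$ and $p_{i+1}$ in the first such pair. Since $c_i=c_{i+1}$, this interchanges two adjacent factors of $H_{\Delta_1}\cdots H_{\Delta_k}$, one of which is $1$. This is a sign-reversing involution that preserves the product, which proves (a).

**(b)** Let $p$ be reduced. The coarsenings of $\operatorname{flat}\Delta$ correspond bijectively to the divisions into blocks that have positive block sums and have $\Delta_i>0$ at every head. Indeed, each cut is placed immediately before the appropriate nonzero entry.

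Let $a_i$ be the left endpoint of $I_i$. It depends on the blocks but not on $p$. By (a),

$$\mathfrak S_{\mu/\nu}=\sum\operatorname{sgn}(p)\,R_{\operatorname{con}(p,B)},$$

summed over all pairs $(p,B)$ with positive block sums and $p_i\ge a_i$ for all $i$. It remains to cancel the pairs that violate disjointness.

For a row $i$ in the block $B_j$, put

$$Q_i=\{p_r:r\in B_j,\ p_r\ge a_i\}.$$

We claim that the intervals of a block are pairwise disjoint if and only if its sets $Q_i$ are pairwise distinct.

If $Q_i=Q_r$, then $\min(p_i,p_r)\in I_i\cap I_r$. Conversely, suppose the $Q_i$ are distinct. They are nonempty final segments of the set $p(B_j)$, so their sizes are $1,\dots,|B_j|$. Since $p_i\in Q_i$ and $p$ is injective, induction on size gives $p_i=\min Q_i$. Thus $I_i\cap p(B_j)=\{p_i\}$. If two intervals met, the smaller right endpoint would lie in both, a contradiction.

When disjointness fails, take the lexicographically first pair $i<r$ in a common block with $Q_i=Q_r$, and interchange $p_i$ and $p_r$. This preserves all the sets $Q$, all the lower bounds and all block sums, and it reverses the sign. This involution proves (b).

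**(c)** The hypothesis gives

$$b_i\le c_i^++1\le b_{i+1}.\tag{4}$$

This is immediate if row $i+1$ is not soft. If it is soft, then $c_{i+1}\ge1$, $c_{i+1}\ne c_i$ and $c_{i+1}\ge c_i^+$, so $c_{i+1}>c_i^+$.

Suppose $p$ gives a term with index $\beta$ in (a) or (b). We show that $\beta$ and $p_1,\dots,p_{i-1}$ determine $p_i$. Let $w$ be the least target not among $p_1,\dots,p_{i-1}$.

If $i=k$ or $w<b_{i+1}$, then by (4) no later row can take $w$. Hence $p_i=w$.

Otherwise $p_i\ge b_{i+1}>c_i$, so $\Delta_i>0$. In case (b), row $i$ is also last in its block, since otherwise $b_{i+1}\in I_i\cap I_{i+1}$ by (4). In both cases, therefore, $\Delta_1+\dots+\Delta_i$ is the least partial sum of $\beta$ exceeding $\Delta_1+\dots+\Delta_{i-1}$. This determines $p_i$.

So there is at most one candidate $p$. In case (b), $p$ and $\beta$ determine the blocks. Constructing and checking the candidate takes polynomial time. ∎

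## 3. Proof of Theorem 2

We first express $f(\xi)$ as a coefficient of a graph polynomial. We then embed that coefficient in each of the three matrices.

### 3.1. Graph polynomials

Let $G$ be a loopless multigraph on $[N]$ with edges $e=1,\dots,m$, where $e$ has ends $s(e)$ and $t(e)$. For $d\in\mathbb Z_{\ge0}^N$, put

$$g(G,d)=[z_1^{d_1}\cdots z_N^{d_N}]\prod_{e=1}^m\bigl(z_{s(e)}-z_{t(e)}\bigr).$$

A *selection* chooses one end of each edge so that each vertex $v$ is chosen $d_v$ times. Its sign is $(-1)^{\#\{e\,:\,t(e)\text{ is chosen}\}}$. As in Alon and Tarsi [AT], $g(G,d)$ is the signed count of selections. Computing $g$ is known to be #P-hard (see [Dv]). We need the following exact statement.

**Lemma 4.** Given $\xi$, one can construct in polynomial time a pair $(G,d)$ with $g(G,d)=f(\xi)$, $\sum_v d_v=m$, and $d_v\le\deg v$ for all $v$.

*Proof.* Write $f=f_1-f_2$ with $f_1,f_2\in\#\mathrm P$. Counting exact covers is #P-complete under parsimonious reductions, even for three-element sets ([HMRS]; see also [IPP, §3.2]). So we can construct families $\mathcal F_1,\mathcal F_2$ of nonempty subsets of disjoint sets $U_1,U_2$ such that $U_i$ has exactly $f_i(\xi)$ exact covers from $\mathcal F_i$.

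Put $U=U_1\sqcup U_2\sqcup\{*\}$. Let $\mathcal F$ consist of the members of $\mathcal F_1$ and $\mathcal F_2$ together with $U_2\cup\{*\}$ and $U_1\cup\{*\}$. Give the last set the sign $\epsilon_A=-1$, and all other sets the sign $+1$. An exact cover of $U$ uses exactly one of the two new sets. Its signed count is therefore $f(\xi)$.

Let $r$ be the least power of two with $r\ge\max(2,|U|)$. Then

$$f(\xi)=\Bigl[\tau^{\,r|\mathcal F|-|U|}\prod_{u\in U}z_u\Bigr]\prod_{A\in\mathcal F}\Bigl(\tau^r+\epsilon_A\,\tau^{\,r-|A|}\prod_{u\in A}z_u\Bigr).\tag{5}$$

Say that a polynomial has *cost at most $L$* if it is obtained from a product of at most $L$ differences of two distinct variables by extracting the coefficient of a monomial in some auxiliary variables. Using disjoint sets of auxiliary variables, costs add under multiplication. The identities

$$y^j+z^j=[w^j]\,(y^j-w^j)(w^j-z^j),\qquad y^{2j}-z^{2j}=(y^j-z^j)(y^j+z^j)$$

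show by induction that $y^r-z^r$ has cost at most $3^{\log_2r}\le r^2$, and that $y^r+z^r$ has cost at most $2r^2$.

Let $a_i,a_i'$ be variables, not necessarily distinct, and let $y,z$ be new variables. Since $r$ is even,

$$a_1\cdots a_r\pm a'_1\cdots a'_r=[y^rz^r]\;(y^r\pm z^r)\prod_{i=1}^r(y-a_i)(z-a'_i).$$

So each factor in (5) has cost at most $2r^2+2r$, by an explicit construction. This turns (5) into a coefficient $g(G,d)$.

If $\sum d_v\ne m$ or some $d_v>\deg v$, then $f(\xi)=0$. In that case use the triangle with $d=(1,1,1)$ instead. ∎

### 3.2. The noncommutative coefficients

Put

$$M=N+2m+1,\qquad u_e=N+2e-1,\qquad T_{v,j}=(v+2)M+1-j.$$

For each vertex $v$, define a segment of levels and a segment of parts:

$$S_v=\bigl(0;\ \ u_e\text{ for the edges } e \text{ at } v\text{, in increasing order};\ \ M,M-1,\dots,1\bigr),$$

$$P_v=\bigl(v;\ \ \underbrace{1,\dots,1}_{d_v};\ \ T_{v,M}-M,\ T_{v,M-1}-(M-1),\ \dots,\ T_{v,1}-1\bigr).$$

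The three kinds of rows in $S_v$ are its *marker row*, its *edge rows* and its *return rows*. Concatenate:

$$c=(\underbrace{0,\dots,0}_{M+1},S_1,\dots,S_N),\qquad \beta=(M,M+1,\dots,2M,P_1,\dots,P_N).$$

The length of $c$ is $k=(N+2)M$. In order of appearance, the numbers $T_{v,j}$ are $2M+1,2M+2,\dots,k$.

Put $\alpha_i=i-c_i$. Since $c_i<i$ and $c_{i+1}\ge c_i-1$, this is a composition with $\alpha_{i+1}\le\alpha_i+2$. Every run of positive level has length one, so $b_i=\max(c_i,1)$.

Consider a term with index $\beta$ in Theorem 1(a) or 1(b). In case (a), form blocks by grouping each row of positive value with the rows of value $0$ that follow it. In both cases the block sums are the parts of $\beta$, and the first row of each block has positive value. We determine the term in three steps.

**Step 1: the initial rows.** Two consecutive rows of level $0$ cannot share a block. In case (a) both have positive value, and in case (b) both intervals contain $1$. So the first $M+1$ rows are singleton blocks, and they take the targets $M,\dots,2M$. The marker row of $S_1$ starts a block of sum $1$, so it takes the target $1$.

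**Step 2: two facts about blocks.**

(i) *Every marker row starts a block.* This is clear in case (a), and for $S_1$. For $v\ge2$ the preceding row has level $1$. Neither row can take the target $1$, so in case (b) both intervals contain $2$.

(ii) *A block whose targets are all less than $M$ has sum less than $M$.* All levels are nonnegative, so this is clear in case (a). In case (b), $\Delta_i\le|I_i|$, and the intervals are disjoint subsets of $[M-1]$.

**Step 3: the segments.** We prove the following by induction on $v$.

> The blocks with sums $P_v$ cover exactly the rows of $S_v$. The marker row takes $v$, and the return row of level $j$ takes $T_{v,j}$. Exactly $d_v$ edge rows have value $1$, and the others have value $0$.

By induction, the marker row of $S_v$ starts the block of sum $v$, and the targets $1,\dots,v-1$ are already used. So it takes $v$, and any other rows in its block have value $0$.

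Each of the next $d_v$ blocks consists of a row of value $1$ followed by rows of value $0$. The return row of level $M$ has value at least $2$, because $M$ and $M+1$ are used. Hence all these blocks end before that row.

We now show, for $j=M,M-1,\dots,1$ in turn, that the block $B$ with sum $T_{v,j}-j$ starts at the return row of level $j$, that this row takes $T_{v,j}$, and that the other rows of $B$ have value $0$.

The last row of $S_v$ has positive value, because the target $1$ is used. By the description of the earlier blocks, it lies in none of them. So $B$ starts inside $S_v$, and by (i) it is contained in $S_v$.

Earlier blocks have used all targets in $[M,T_{v,j}-1]$. Since $T_{v,j}-j>M$, fact (ii) gives a row $i\in B$ with $p_i\ge T_{v,j}$. As $\Delta_i\le T_{v,j}-j$, this row has level at least $j$.

If $j=M$, the only such row in $S_v$ is the return row of level $M$. If $j<M$, then $B$ comes after the return row of level $j+1$, so $i$ must be the return row of level $j$. In both cases $p_i=T_{v,j}$, and all other rows of $B$ have value $0$. In particular, $i$ is first in $B$. This completes both inductions.

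**Counting the terms.** By Step 3, the two edge rows of level $u_e$ take $u_e$ and $u_e+1$ in some order. Choose the end of $e$ whose row takes $u_e+1$. This gives a selection, and the selection determines the term.

Conversely, each selection gives in this way a reduced covering with $\operatorname{flat}\Delta=\beta$. With blocks formed as in case (a), it is also a ribbon covering. Indeed, a block with more than one row consists of edge rows of a single $S_v$, possibly preceded by the marker row. Each edge row has $I_i=\{p_i\}$ with $p_i>N$, and the marker row has interval $[1,v]$. These intervals are disjoint.

Changing the chosen end of one edge transposes two entries of $p$. Therefore

$$[H_\beta]\mathfrak S_\alpha=[R_\beta]\mathfrak S_\alpha=\eta\,g(G,d),$$

where $\eta$ is the sign of the permutation obtained by choosing $s(e)$ for every $e$. We can compute $\eta$ in polynomial time. If $\eta=-1$, interchange the first two parts of $\beta$. This transposes $p_1$ and $p_2$ in every term and changes nothing else.

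### 3.3. The classical coefficient

Now let $k=2m+2$. For each edge $e$ and each end $v$ of $e$, create a row in *group* $v$ with level $2e-1-2kv$. Create two more rows, in groups $v=N+1$ and $v=N+2$, with levels $-2kv$.

These $k$ levels are distinct and negative. List them as $c_1<\dots<c_k$. Then $\lambda_i=i-c_i$ defines a partition, and the Jacobi–Trudi identity gives

$$s_\lambda=\sum_{p\in S_k}\operatorname{sgn}(p)\prod_i h_{p_i-c_i}.$$

For each $v\le N$, give $\rho$ exactly $d_v$ parts $2kv+1$ and $\deg v-d_v$ parts $2kv$. Also give it the two parts $2k(N+1)+k-1$ and $2k(N+2)+k$.

A row in group $v$ always has $2kv-k<p_i-c_i\le 2kv+k$. These ranges are disjoint for different $v$. Hence $p$ contributes to $h_\rho$ exactly when:

- the two extra rows take $k-1$ and $k$, respectively;
- each row belonging to an edge $e$ takes $2e-1$ or $2e$;
- exactly $d_v$ rows of each group $v\le N$ take the even option.

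These permutations correspond to the selections. As before, $[h_\rho]s_\lambda=\pm g(G,d)$ with a sign computable in polynomial time. If the sign is negative, interchange the summands $k-1$ and $k$ in the two extra parts of $\rho$.

All outputs have polynomial size in unary, so Theorem 2 follows from Lemma 4. ∎

## 4. Proof of Theorem 3

The implication $1\Rightarrow2$ is immediate, and all three conditions hold for $k=1$. Assume $k\ge2$, and put $c_i=i-\alpha_i\le i-1$.

### 4.1. A recurrence

Identify $R_\beta$ with the word $x_{\beta_1}x_{\beta_2}\cdots$ in noncommuting letters $x_1,x_2,\dots$, and set $x_0=0$. Products of words mean concatenation. By the ribbon product rule [GKLLRT], right multiplication by $H_j$ in NSym, for $j\ge0$, acts on nonempty words by

$$ux_a\longmapsto ux_ax_j+ux_{a+j}.$$

Adjoin exterior generators $\theta_1,\dots,\theta_k$, which anticommute, square to zero, and commute with the letters. All indices $p,q$ below range over $[k]$. Define

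$$\phi_c=\sum_{p>c}x_{p-c}\theta_p,\qquad C_i=\phi_{c_1}\cdots\phi_{c_i},\qquad X_i=\sum_{p_1,\dots,p_i}\bigl(H_{p_1-c_1}\cdots H_{p_i-c_i}\bigr)\theta_{p_1}\cdots\theta_{p_i}.$$

Here $C_0=1$, and the product of the $H$'s is computed in NSym and then written in words. We have $X_k=\mathfrak S_\alpha\,\theta_1\cdots\theta_k$, and Campbell's formula says exactly that $X_k=C_k$.

Since $c_1\le0$, we have $X_1=C_1$, and all words in every $X_i$ are nonempty. For a word $ux_a$ and an exterior monomial $\omega$, define

$$D_c(ux_a\,\omega)=\sum_{q\ge c}ux_{a+q-c}\,\omega\theta_q,$$

and extend linearly. Then

$$X_{i+1}=X_i\phi_{c_{i+1}}+D_{c_{i+1}}(X_i).\tag{6}$$

### 4.2. Proof of $3\Rightarrow1$

Given the path, put $\delta_i=1$ if step $i$ is down, and $\delta_i=0$ otherwise. We prove by induction that

$$X_{i+1}=C_{i+1}+\delta_{i+1}X_i\theta_{c_{i+1}}.\tag{7}$$

Here and below, a term multiplied by a zero $\delta$ is omitted. Since $\delta_k=0$, equation (7) gives $X_k=C_k$.

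Put $y=y_i$ and $c=c_{i+1}$. According as step $i+1$ is up, down or flat, we have $c=y+1$, $c=y\ge1$, or $c\le0=y$. In every case $c\le y+1$, and $\phi_c$ involves only generators $\theta_p$ with $p>y$.

Let $d\ge0$ be the number of consecutive down steps ending at step $i$. Then $d<i$, and

$$c_{i-r}=y+r+1\quad(0\le r<d),\qquad c_{i-d}^+=y+d.$$

Put $E_r=\theta_{y+r}\cdots\theta_{y+1}$, with $E_0=1$. Iterating the induction hypothesis gives

$$X_i=\sum_{r=0}^dC_{i-r}E_r.\tag{8}$$

By definition,

$$D_c(C_{i-r}E_r)=C_{i-r-1}\sum_{p>c_{i-r}^+,\ q\ge c}x_{p+q-c_{i-r}-c}\;\theta_pE_r\theta_q.$$

We split this sum according to $q$.

- The terms with $q>c_{i-r}^+$ cancel under $p\leftrightarrow q$. This range is symmetric because $c\le y+1\le c_{i-r}^++1$.
- The terms with $y<q\le y+r$ vanish, because $\theta_q$ occurs in $E_r$.
- If $r<d$, the terms with $q=y+r+1=c_{i-r}$ give
$$-C_{i-r-1}E_{r+1}\sum_{p>y+r+1}x_{p-c}\theta_p=-C_{i-r-1}E_{r+1}\phi_c.$$
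The equality holds because $E_{r+1}$ annihilates the other terms of $\phi_c$.
- Terms with $q\le y$ exist only if step $i+1$ is down. Then $q=c=y$, and they give $C_{i-r}E_r\theta_c$.

Summing over $r$ and using (8), we get

$$D_c(X_i)=-(X_i-C_i)\phi_c+\delta_{i+1}X_i\theta_c.$$

Substituting this into (6) proves (7).

### 4.3. Proof of $2\Rightarrow3$

For arbitrary $\alpha$, put $y_0=y_1=\delta_1=0$. For $1\le a<k$, define

$$\delta_{a+1}=\begin{cases}1&\text{if }c_{a+1}=y_a\ge1,\\0&\text{otherwise,}\end{cases}\qquad y_{a+1}=c_{a+1}^+-\delta_{a+1}.$$

Call an index $a\in[k-1]$ *bad* if $c_{a+1}^+\notin\{y_a,y_a+1\}$. Call $k$ *bad* if $\delta_k=1$. If no index is bad, then $(y_i)$ is a path as in condition 3. So it suffices to show that, if some index is bad, a word of length $k-1$ occurs in $X_k$.

By (6), the part of $X_k$ with words of length $k-1$ is

$$Y=\sum_{a=1}^{k-1}C_{a-1}\,D_{c_{a+1}}(\phi_{c_a})\,\phi_{c_{a+2}}\cdots\phi_{c_k}.$$

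For $a<k$, put

$$G_a=D_{c_{a+1}}(\phi_{c_a})+\delta_a\theta_{c_a}\phi_{c_{a+1}}-\delta_{a+1}\phi_{c_a}\theta_{c_{a+1}},\qquad Y_a=C_{a-1}G_a\,\phi_{c_{a+2}}\cdots\phi_{c_k}.$$

Also put $Y_k=\delta_kC_{k-1}\theta_{c_k}$. The added terms telescope, so $Y=Y_1+\dots+Y_k$. Since $y_a=c_a^+-\delta_a$ and $x_0=0$,

$$G_a=\sum_{p>y_a,\ q\ge c_{a+1}}x_{p+q-c_a-c_{a+1}}\theta_p\theta_q\;-\;\delta_{a+1}\phi_{c_a}\theta_{c_{a+1}}.\tag{9}$$

**Indices that are not bad contribute zero.** This is clear for $a=k$. If $c_{a+1}=y_a+1$, or if $c_{a+1}^+=y_a=0$, then $p$ and $q$ have the same range in (9) and $\delta_{a+1}=0$. So $G_a=0$ by antisymmetry. If $c_{a+1}=y_a\ge1$, only the terms with $q=c_{a+1}$ survive antisymmetry. They sum to $\phi_{c_a}\theta_{c_{a+1}}$, so again $G_a=0$.

**The least word at a bad index.** Let $a<k$ be bad, so that $\delta_{a+1}=0$. Define

$$(s_a,t_a)=\begin{cases}(y_a+1,\ c_{a+1}-1)&\text{if }c_{a+1}\ge y_a+2,\\ (\max(c_{a+1},1),\ y_a)&\text{if }c_{a+1}^+<y_a.\end{cases}$$

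In both cases,

$$1\le s_a\le t_a\le a-1,\qquad t_a\ge c_{a+1}-1,\qquad t_a\ne c_{a+1}.\tag{10}$$

Write $t=t_a$. Cancelling the symmetric part of (9) gives

$$G_a=\pm\sum_{s_a\le p\le t<q}x_{p+q-c_a-c_{a+1}}\theta_p\theta_q.$$

So each nonzero term of $Y_a$ comes from a permutation $(p_1,\dots,p_k)$ with $p_a\le t$. The first $a-1$ letters of its word have subscripts $p_i-c_i$, and $p_1,\dots,p_{a-1}$ omit some element of $[t]$.

The lexicographically least such choice is $(1,\dots,t-1,t+1,\dots,a)$. It forces $p_a=t$. The unique least continuation is then $p_i=i$ for $i>a$. The resulting word has subscripts

$$w_a=(\alpha_1,\dots,\alpha_{t-1},\ \ \alpha_t+1,\dots,\alpha_{a-1}+1,\ \ \alpha_a+1+t-c_{a+1},\ \ \alpha_{a+2},\dots,\alpha_k).$$

All these subscripts are positive by (10). Hence $w_a$ is the lexicographically least word of $Y_a$, and its coefficient is $\pm\theta_1\cdots\theta_k$.

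If $k$ is bad, put $t=t_k=c_k\in[k-1]$. The same argument shows that the least word of $Y_k$ is

$$w_k=(\alpha_1,\dots,\alpha_{t-1},\ \ \alpha_t+1,\dots,\alpha_{k-1}+1).$$

**These least words are distinct.** Suppose $a<a'$ are bad and $w_a=w_{a'}$. The first position at which $w_a$ differs from $\alpha$ is $t_a$, so $t_{a'}=t_a<a$. Position $a$ of $w_{a'}$ is therefore $\alpha_a+1$. But position $a$ of $w_a$ is $\alpha_a+1+t_a-c_{a+1}$, which is different by (10).

Consequently, the least of the words $w_a$ occurs in exactly one of $Y_1,\dots,Y_k$. It survives in $Y$, so a ribbon with $k-1$ parts occurs in $\mathfrak S_\alpha$. ∎
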